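# Gluing Seiberg–Witten Monopoles for All Large Neck Lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_\ell$ be a closed four-manifold with a separating neck of length $2\ell$, whose cross-section has a Kuranishi-smooth Seiberg–Witten moduli space. We assume neither regularity, transversality nor irreducibility. We prove that the moduli space of $X_\ell$ is eventually independent of $\ell$ up to homeomorphism, and that every configuration solving the equations to a fixed exponential order is close to a monopole. A pair of monopoles on the two halves glues either for all large $\ell$ or along no sequence $\ell_n\to\infty$.

**Contents.** 1. Introduction. 2. Rudiments. 3. The Gluing Theorem.

## 1 Introduction

Many computations of Seiberg–Witten invariants proceed by cutting a four-manifold and stretching the neck. They depend on knowing which monopoles on the pieces can be glued, and on knowing that the answer settles down once the neck is long.

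Let a closed, connected three-manifold $Y$ divide a closed, connected Spin$^c$ four-manifold into compact pieces $X_0^\pm$. Attaching half-cylinders gives $X^\pm$, and inserting a cylinder of length $2\ell$ gives $X_\ell$. Two finite-energy monopoles $\xi^\pm$ on $X^\pm$ with the same limit $\eta$ can be spliced into an approximate solution $\tilde\xi_\ell$ on $X_\ell$. Safari [S] corrected $\tilde\xi_\ell$ to a monopole for every large $\ell$ under four assumptions: $\mathcal M(Y)$ is Kuranishi-smooth, $\eta$ is irreducible, $\xi^\pm$ are regular, and the limiting maps are transversal.

Kronheimer and Mrowka [KM] and Frøyshov [F] allow reducibles and broken trajectories, and Lin [L] allows Morse–Bott critical sets. These theories perturb the equations to achieve regularity. Some obstructed situations are treated in [N, Chapter 4]. In general, Kuranishi's method reduces gluing to a finite-dimensional equation (see [FL] for instantons), but the reduction alone says little about the solutions. It leaves room for $x^2=e^{-\ell}\sin\ell$, where monopoles are born and die forever. It also leaves room for $x^2+e^{-\ell^2}=0$, which is solvable to every exponential order and has no solution. Here we exclude such behavior.

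The argument has three stages. A long neck consists of bounded segments and of crossings near critical points. We first continue a crossing to complex values of its duration, and expand it to all exponential orders. Next, we cover the moduli spaces by finitely many finite-dimensional charts whose equations inherit these two properties. Finally, a Phragmén–Lindelöf argument shows that such equations are o-minimal and satisfy a Łojasiewicz inequality. There may be several crossings, and the exponents may resonate and vary along the critical manifolds.

The use of Phragmén–Lindelöf is Ilyashenko's idea for planar polycycles [I]. Kaiser, Rolin and Speissegger [KRS] proved o-minimality for non-resonant planar saddles, and asymptotics on complex domains also underlie the bounds for limit cycles in [O]. Oscillation of an obstruction in the neck length is studied for harmonic maps in [B]. We borrow maximal regular systems from Wilkie [W], elimination by Weierstrass division from [DD], and complex continuation of Hardy fields from [KS]. The finite-dimensional statement that we need is proved below.

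Write $\operatorname{err}(\xi)$ for the gauge-invariant $C^6$ norm of the Seiberg–Witten map at $\xi$. Write $\operatorname{dist}$ for the uniformly local $L^2$ distance modulo gauge, defined in Section 2.

**Theorem.**

1. *Let $\xi^\pm$ be finite-energy monopoles with a common Kuranishi-smooth limit $\eta$. There is an $N$ for which the following are equivalent.*

   (a) *For all large $\ell$ there are monopoles $\xi_\ell$ on $X_\ell$, continuous in $\ell$, with $\operatorname{dist}(\xi_\ell,\tilde\xi_\ell)\to0$.*

   (b) *For some $\ell_n\to\infty$ there are configurations $\xi_n$ on $X_{\ell_n}$ with $\operatorname{err}(\xi_n)\le e^{-N\ell_n}$ and $\operatorname{dist}(\xi_n,\tilde\xi_{\ell_n})\to0$.*

*If every monopole on $Y$ is Kuranishi-smooth, there are also $L_0$ and $N$ with the following properties.*

2. *If $\ell\ge L_0$, every configuration $\xi$ on $X_\ell$ with $\operatorname{err}(\xi)\le e^{-N\ell}$ is within distance $\operatorname{err}(\xi)^{1/N}$ of a monopole on $X_\ell$.*

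3. *There are a compact polyhedron $P$, possibly empty, and a continuous family of homeomorphisms $\gamma_\ell:P\to\mathcal M(X_\ell)$, $\ell\ge L_0$. They carry a fixed subpolyhedron onto the reducibles. For each $p\in P$, the restrictions of $\gamma_\ell(p)$ to $X_0^\pm$ converge as $\ell\to\infty$.*

An example in Section 3.6 shows that some pairs do not glue, and that the exponential threshold cannot be made subexponential. Our constants are not effective. We have not been able to remove Kuranishi-smoothness.

## 2 Rudiments

The metric, the Spin$^c$ structure and a reference connection $A_0$ are translation-invariant on the neck $[0,2\ell]\times Y$ and on the adjoining collars. The coordinate along the neck is $\tau$. Monopoles are the zeros of
$$\mathrm{SW}_h(A,\Psi)=(F_A^+-\{\Psi\otimes\Psi^*\}-ih,\ \partial\!\!\!/_A\Psi).$$
Here $h=\varpi^++h_0$ is fixed and may be zero. The two-form $\varpi$ is closed, and is pulled back from $Y$ on the neck and collars. The form $h_0$ is supported in the interior of $X_0^\pm$.

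Call a configuration *gauge-fixed* if $A-A_0$ is coclosed on $X_0^\pm$, restricts to a coclosed form on every slice of the neck, and has $d\tau$-component of mean zero on every slice. This can be arranged by a continuous, piecewise smooth gauge transformation: solve a Poisson equation on the slices, then a Dirichlet problem on $X_0^\pm$. The residual gauge group of a piece is $S^1\times H^1(\,\cdot\,;\mathbb Z)$. To define $\operatorname{dist}(\xi,\xi')$, take the supremum of the $L^2$ norms of $\xi-\xi'$ over $X_0^\pm$ and all unit cylinders, then the infimum over gauge-fixed representatives.

Let $H$ be the $L^2_{9/2}$ completion of the Coulomb slice on $Y$. A gauge-fixed configuration defines a path $u$ in $H$. For a monopole, $u$ determines the $d\tau$-component, and the equation on the neck is
$$\dot u+v(u)=0,\qquad v=\mathsf L+c.\tag{1}$$
Here $\mathsf L=(*d,\partial\!\!\!/)$ and $c:H\to H$ is a cubic polynomial [Ma, K]. Conversely, solutions on $X_0^\pm$ and on the neck with matching boundary values form a bounded weak solution, which becomes smooth in Coulomb gauge on $X_\ell$.

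In part 1 of the Theorem, $\xi^\pm$ are gauge-fixed, their paths converge to $\eta$ in $H$, and they are spliced by a partition of unity on $[\ell-1,\ell+1]$. A zero $\eta$ of $v$ is *Kuranishi-smooth* if $v^{-1}(0)$ is a manifold of dimension $\dim\ker dv(\eta)$ near $\eta$. For irreducible $\eta$ this is the condition of [S]. We use two known facts.

**(R1)** The field $v$ is the gradient of the Chern–Simons–Dirac functional for the quotient metric on the slice, which is equivalent to the $L^2$ metric [Ma]. At a zero, $dv$ is therefore self-adjoint for that metric. It is a bounded perturbation of $\mathsf L$ on each Sobolev space. So its resolvent is compact and its bounded functional calculus acts on $H$, locally uniformly in the zero.

**(R2)** On gauge-fixed $L^2_5$ configurations on $X_0^+$, the linear part of $\mathrm{SW}_h$, together with the non-positive spectral part of the boundary value, is Fredholm [K, §3]. The same holds on $X_0^-$ with the non-negative part.

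We next describe the functions that will appear in our charts. A real-analytic germ of a real matrix $M(x)$ at $x_0\in\mathbb R^n$ is *admissible* if, for complex $x$, its eigenvalues have imaginary part $O(|\operatorname{Im}x|)$. An *exponential polynomial* is a finite sum $\sum b_j(x)g_j(x,t)$, where $b_j$ is an analytic germ with values in a Banach space and $g_j$ is an entry of $e^{-tM_j(x)}$ with $M_j$ admissible. It has *exponent* $\mu$ if $\mu$ is the only eigenvalue of each $M_j(x_0)$. Every exponential polynomial is a sum of such pure ones. Kronecker sums and block triangular matrices show that the class is closed under products, derivatives, and convolution on $[0,t]$. Put
$$\Omega_\varepsilon(x_0)=\{(x,t)\in\mathbb C^n\times\mathbb C:\ |x-x_0|<\varepsilon,\ \ |t|\,|\operatorname{Im}x|+|t|^{1/2}<\varepsilon\operatorname{Re}t\}.$$

A *passage function* is a real-analytic map $D$ from $U\times(T,\infty)$ to a Banach space, with $U\subset\mathbb R^n$ open, that has two properties at each $x_0\in U$:

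- It extends holomorphically to some $\Omega_\varepsilon(x_0)$, where it is $O(e^{-\delta\operatorname{Re}t})$ for some $\delta>0$.
- For each $N$, it differs from an exponential polynomial by $O(e^{-N\operatorname{Re}t})$ on some $\Omega_\varepsilon(x_0)$.

A *Dulac function* is a real function
$$F(x,t_1,\dots,t_k)=\Theta\bigl(x,D_1(x,t_1),\dots,D_k(x,t_k)\bigr).$$
Here the $D_i$ are passage functions, and $\Theta$ is analytic near all values of its argument, including those where some $t_i=\infty$. Dulac functions on a fixed domain form an algebra closed under differentiation. A *box* is a product of compact intervals in $x$ and closed rays in $t$, contained in the domain.

We use the following facts about o-minimal structures on the real field [vdD].

- Definable subsets of $\mathbb R$ are finite unions of points and intervals, definable functions on a ray are eventually continuous and monotone, and definable choice holds.
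- The quotient by a proper definable equivalence relation is a definable set.
- A continuous definable function is definably trivial over some ray $[L_0,\infty)$, and compact definable sets are triangulable. Both statements respect a given definable subset.

We also need *Lion's criterion* [Li]. Consider algebras of smooth functions on the spaces $\mathbb R^n$ which contain the polynomials and are closed under derivatives, affine substitutions, and reciprocals of nowhere-zero functions. If every square system of equations from these algebras has finitely many non-degenerate solutions, then they are all definable in one o-minimal structure.

## 3 The Gluing Theorem

### 3.1 Crossing a Critical Point

Fix a Kuranishi-smooth zero $\eta$. The nearby zeros form an analytic family $\eta(x)$ with $\eta(0)=\eta$. Let $L_x=dv(\eta(x))$, and let $\Pi_x$ be the Riesz projection onto its kernel. These extend to complex $x$. Put
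$$\iota_x=\Pi_x\Pi_0+(1-\Pi_x)(1-\Pi_0),\qquad u=\eta(x)+\iota_xw.$$
Equation (1) becomes $\dot w+A_xw=Q_x(w)$, where $A_x=\iota_x^{-1}L_x\iota_x$ and $Q_x$ is a polynomial without constant or linear term. The operator $A_x$ vanishes on $\ker L_0$ and preserves $H'=\ker\Pi_0$. Moreover,
$$A_x-L_0=\iota_x^{-1}(1-\Pi_x)(L_x-L_0)(1-\Pi_0)$$
is bounded and holomorphic in $x$. By (R1), the eigenvalues of $A_x$ have imaginary part $O(|\operatorname{Im}x|)$.

For real $x$ and real $\nu$ outside the spectrum, the Green kernel $G^\nu_x(\tau)$ equals $e^{-\tau A_x}1_{A_x>\nu}$ for $\tau>0$ and $-e^{-\tau A_x}1_{A_x<\nu}$ for $\tau<0$. If two operators differ by a bounded operator $K$, their kernels satisfy $G'-G=-G*KG'$. So $G_x^\nu$ extends holomorphically in $x$. Letting $\tau\downarrow0$ shows that the positive spectral projections are norm-continuous in $x$ and differ from that of $\mathsf L$ by compact operators.

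Let $P^+,P^-,P^0$ be the spectral projections of $L_0$. Choose $\kappa>0$ so that the spectrum of $A_x|_{H'}$ avoids $[-8\kappa,8\kappa]$ for small real $x$. For $a\in H'$, consider on $[0,t]$ the problem
$$\dot w+A_xw=Q_x(w),\qquad P^+w(0)=P^+a,\quad P^-w(t)=P^-a,\quad P^0w(t/2)=0.\tag{2}$$
We use the norm $\sup|w|/\omega$, where $\omega=e^{-\kappa\operatorname{Re}\tau}+e^{-\kappa\operatorname{Re}(t-\tau)}$.

**Lemma 3.1.** *There are $\varepsilon>0$ and a ball $B$ about $0$ in $H'\otimes\mathbb C$ with the following properties.*

(i) *For $a\in B$ and $(x,t)\in\Omega_\varepsilon(0)$ with $t$ real, (2) has a unique solution in a fixed small ball for this norm. A function in that ball solving (2) with errors at most $\delta$ is within $Ce^{\kappa t}\delta$ of the solution.*

(ii) *The pair $(w(0),w(t))$ extends to a bounded holomorphic function on $\Omega_\varepsilon(0)\times B$.*

(iii) *Let a real path $u$ on $[0,t]$ satisfy $|\dot u+v(u)|\le\delta$ and stay within a small distance $\rho$ of $\eta$. Its diameter is at most $C(d+(1+t)\delta)$, where $d$ is its greatest distance from $v^{-1}(0)$. If $t$ is large and $\delta\le\rho e^{-\kappa t}$, then $u$ is within $Ce^{\kappa t}\delta$ of a solution from (i) with $|x|+|a|\le C\rho$.*

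*Proof.* Take $b$ with $3b<\operatorname{Re}t<5b$. Pose (2) along the polygon with vertices $0,b,t-b,t$, which passes through $t/2$. On its middle side, $|d\tau|\le\Lambda\,d\operatorname{Re}\tau$ with $\Lambda=3|t|/\operatorname{Re}t$. The definition of $\Omega_\varepsilon$ gives, on that side,
$$\Lambda|\operatorname{Im}x|<3\varepsilon,\qquad\Lambda\omega\le C.\tag{3}$$

Put $x'=\operatorname{Re}x$. By the spectral theorem, the Green kernel of $A_{x'}|_{H'}$ is $O(e^{-8\kappa|\operatorname{Re}\tau|})$ even for complex $\tau$. To solve the linear problem for $A_{x'}$, use this kernel on $H'$ and integrate from $t/2$ on $\ker L_0$. Homogeneous solutions then adjust the boundary values, because the projections of $A_{x'}$ are close to $P^\pm$ and $\operatorname{Re}t$ is large. A source $\phi$ with $|\phi||d\tau|\le\omega\,d\operatorname{Re}\tau$ produces a solution bounded by $C\omega$. By (3), the source $(A_{x'}-A_x)w+Q_x(w)$ defines a contraction on a small ball. This proves (i).

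Parametrize each side affinely, and hold $b$ and $x'$ locally fixed. The iterates are then holomorphic in $(x,t,a)$, and so is their limit. Different choices of $b$ agree for real $t$, hence on overlaps. This proves (ii).

For (iii), choose $x$ so that $P^0w(t/2)=0$. Write $w=(y,z)\in\ker L_0\oplus H'$. The zeros of $v$ form a graph $z=\psi(y)$. Subtracting the equation of this graph shows that $\tilde z=z-\psi(y)$ satisfies
$$|\dot y|+|\dot{\tilde z}+A_x\tilde z|\le C\rho|\tilde z|+C\delta.$$
The Green kernel gives $|\tilde z|\le Cd\omega+C\delta$. Integrating from $t/2$ gives $|y|\le Cd\omega+Ct\delta$. The first assertion follows. For the second, $w$ has norm $O(\rho)$, so (i) applies. ∎

The same contraction works on a half-line, with any weight from $e^{-\kappa\tau}$ to $e^{-4\kappa\tau}$. It gives the decaying solution $f(\tau)$ with $P^+f(0)=P^+a$, and the decaying solution $g(\sigma)$ of the time-reversed equation with $P^-g(0)=P^-a$.

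### 3.2 Expanding in the Crossing Time

Let $\mathcal B$ be the Banach space of bounded holomorphic maps $B\to(H\times H)\otimes\mathbb C$ that are real on real points. Define $D_\infty(x)\in\mathcal B$ by
$$D_\infty(x)(a)=\bigl(\eta(x)+\iota_xf(0),\ \eta(x)+\iota_xg(0)\bigr).$$
Its derivative in $a$ is $(P^+,P^-)$ plus a compact operator. Indeed, $\iota_x-1$ has finite rank, and Duhamel's formula writes $(1-P^+)\partial_af(0)$ as an integral of compact operators. The same holds for $g$.

**Proposition 3.2.** *The map $a\mapsto(u(0),u(t))$ defined by (2) equals $D_\infty(x)+D(x,t)$, where $D$ is a passage function with values in $\mathcal B$.*

*Proof.* Fix a small real $x_0$, and first let $t$ be real. All functions below are holomorphic in $x$ near $x_0$, and bounded and holomorphic in $a\in B$. Write $O^*(e^{-\nu\tau})$ for a quantity which, for each $\nu'<\nu$, is $O(e^{-\nu'\tau})$ on some neighborhood of $x_0$.

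Let $\mathcal P_\nu$ consist of the continuous functions on $[0,\infty)$ that have, for every $N$, a finite expansion
$$\alpha=\sum_{\nu\le\mu<N}\alpha_\mu+\alpha_{\ge N},\qquad\alpha_{\ge N}=O^*(e^{-N\tau}),$$
where $\alpha_\mu$ is an exponential polynomial of exponent $\mu$. The $\alpha_\mu$ are unique.

*The half-line.* For $\nu>0$, the difference $G^{-\kappa}_x-G^\nu_x$ is $e^{-\tau A_x}$ times a Riesz projection of finite rank. It is therefore an exponential polynomial.

It follows that convolution with $G_x^{-\kappa}$ preserves expansions to order $N$. For the remainder $\alpha_{\ge N}$, use this splitting with $\nu$ just below $N$. For a term $\alpha_\mu$, use it at positive arguments $r$ only, with $\nu>N$. Extending $\int_0^\tau G_x^\nu(r)\alpha_\mu(\tau-r)\,dr$ to all $r>0$ costs $O(e^{-\nu\tau})$, and every resulting integral is an exponential polynomial.

Thus $\dot\phi+A_x\phi=\alpha\in\mathcal P_0$ has a solution in $\mathcal P_0$. Also, a bounded $\phi$ has an expansion to order $N$ whenever $\dot\phi+A_x\phi$ does. Iterating this gives $f,g\in\mathcal P_{4\kappa}$. Likewise, for $\alpha\in\mathcal P_{3\kappa}$, contraction with weight $e^{-2\kappa\tau}$ solves
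$$\dot\phi+A_x\phi-dQ_x(f)\phi=\alpha,\qquad P^+\phi(0)=0,\tag{4}$$
and iteration gives $\phi\in\mathcal P_{2\kappa}$.

*The interval.* Put $\sigma=t-\tau$. A *term of order $\mu$* is a product $\gamma(t)\alpha(\tau)$ or $\gamma(t)\alpha(\sigma)$, where $\alpha\in\mathcal P_0$ and $\gamma$ is a scalar exponential polynomial of exponent $\mu$. Let $\mathcal E_\nu$ consist of the functions that are asymptotic, uniformly on $[0,t]$ and in the sense of $O^*$, to a series of terms whose orders are at least $\nu$ and tend to infinity. For any bounded bilinear product,
$$\alpha(\tau)\beta(\sigma)=\sum_{\mu<N}\alpha_{\ge\mu}(\tau)\beta_\mu(\sigma)+\sum_{\mu<N}\alpha_\mu(\tau)\beta_{>\mu}(\sigma)+O^*(e^{-Nt}).$$
Since $e^{-\sigma M}=e^{-tM}e^{\tau M}$, each summand is a sum of terms of order $\mu$. Hence
$$\mathcal P_\nu(\tau)\cdot\mathcal P_{\nu'}(\sigma)\subset\mathcal E_{\min(\nu,\nu')},\qquad\mathcal E_\nu\cdot\mathcal E_{\nu'}\subset\mathcal E_{\nu+\nu'}.\tag{5}$$

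Say that $w$ *solves (2) to order $\nu$* if its error in the equation lies in $\mathcal E_\nu$, and its errors in the three side conditions lie in $\mathcal P_\nu$ as functions of $t$. By (5), $w_0=f(\tau)+g(\sigma)$ solves (2) to order $\kappa$. Suppose that $w\in w_0+\mathcal E_\kappa$ solves it to order $\nu\ge\kappa$. Two corrections in $\mathcal E_\nu$ will raise the order by $\kappa$.

First, cancel the error terms of order below $\nu+\kappa$ for the linear operator $\partial_\tau+A_x$, using its half-line solutions. Cancel the errors in the side conditions to the same order by constants in $\ker L_0$ and by decaying homogeneous solutions from either end. A decaying solution affects the opposite end only at order $\nu+4\kappa$. Call this correction $w_1$. By (5), the remaining error is
$$-dQ_x(f)w_1-dQ_x(g)w_1\quad\text{modulo }\mathcal E_{\nu+\kappa}.$$

Second, in each term $\gamma(t)\beta(\sigma)$ of $w_1$, split $\beta=\beta_{<\kappa}+\beta_{\ge\kappa}$. By (5), $dQ_x(f)w_1$ is then, modulo $\mathcal E_{\nu+\kappa}$, a finite sum of terms $\gamma(t)\alpha(\tau)$ of order at least $\nu$ with $\alpha\in\mathcal P_{3\kappa}$. Cancel each by $\gamma(t)\phi(\tau)$, with $\phi$ from (4). The new errors are $\gamma(t)$ times $dQ_x(g)\phi$, $P^-\phi(t)$ and $P^0\phi(t/2)$, all of order at least $\nu+\kappa$. Treat $dQ_x(g)w_1$ symmetrically.

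We obtain approximate solutions of every order. They differ from $w_0$ by $o(\omega)$, so Lemma 3.1(i) applies to them. Their boundary values show that $D\in\mathcal P_\kappa$.

*Complex time.* Let $R$ be a remainder in the expansion of $D$ which is $O(e^{-2Nt})$ for real $t$. By Lemma 3.1(ii) and admissibility, $R$ is bounded on some $\Omega_\varepsilon(x_0)$. Fix $|x-x_0|<\varepsilon/2$, put $C=3/\varepsilon$, and consider
$$R\cdot\exp\bigl(2N(t+iC|\operatorname{Im}x|\,t-Ct^{1/2})\bigr)$$
on the upper half of the $t$-domain. This function is uniformly bounded on the boundary and has exponential type. The region lies in a quadrant, so Phragmén–Lindelöf bounds it inside. The lower half is symmetric. Thus $R=O(e^{-N\operatorname{Re}t})$ on $\Omega_{\varepsilon/6}(x_0)$. The same argument gives the decay of $D$ itself. ∎

### 3.3 Reducing to Finite Dimensions

Fix Kuranishi-smooth zeros $\eta_1,\dots,\eta_k$. Divide the neck into consecutive intervals $I_0,J_1,I_1,\dots,J_k,I_k$. The $I_j$ have fixed positive lengths and $J_i$ has variable length $t_i$, so $2\ell=\sum|I_j|+\sum t_i$.

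Our unknown $\mathbf e$ consists of gauge-fixed $L^2_5$ configurations on $X_0^\pm$, pairs $(u_j,b_j)\in C(I_j,H)\times H$, and data $a_i$ for problem (2) at $\eta_i$. We impose three sets of equations.

- $\mathrm{SW}_h=0$ on $X_0^\pm$.
- Each $u_j$ solves (1). We write this by Duhamel's formula for $\mathsf L$, with $b_j$ prescribing the positive part of the initial value and the non-positive part of the final value.
- Adjacent pieces have equal boundary values. Those of $J_i$ are $(D_{i,\infty}(x_i)+D_i)(a_i)$.

Regard $x=(x_i)$ and $D=(D_i)\in\prod\mathcal B_i$ as parameters. We have an analytic equation $\mathfrak F(\mathbf e,x,D)=0$.

At a solution with $D=0$, the derivative $\partial_{\mathbf e}\mathfrak F$ is Fredholm. Indeed, modulo compact operators, $b_j$ determines $u_j$, and each interval contributes the positive part of its datum at its left end and the negative part at its right end. Each inner matching condition is then Fredholm on the two half-data that occur in it. At the outer seams we use (R2).

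Enlarge $x$ by coordinates on the kernel. Lyapunov–Schmidt reduction gives analytic maps $\mathbf e(x,D)$ and $\Theta(x,D)$, the latter with finite-dimensional target. The zeros of $\Theta$ parametrize the nearby solutions. For nearby $\mathbf e$ with the given kernel coordinates,
$$|\mathbf e-\mathbf e(x,D)|+|\Theta(x,D)|\le C|\mathfrak F(\mathbf e,x,D)|.\tag{6}$$

Substituting the passage functions of Proposition 3.2 into $\Theta$ gives a vector $F(x,t)$ of Dulac functions. A *chart* is such an $F$ on a box about the base value $x_0$. From now on $w$ denotes $(x,t)$. Each zero $w$ gives a monopole $\xi(w)$ on $X_{\ell(w)}$.

A chart with a constant $C$ *captures* a configuration $\xi$ on $X_\ell$ if there is a point $w$, in a fixed smaller box and with $\ell(w)=\ell$, such that
$$|F(w)|\le e^{C\ell}\operatorname{err}(\xi),\qquad\operatorname{dist}(\xi,\xi(w'))\le e^{C\ell}\bigl(\operatorname{err}(\xi)+|w-w'|\bigr)\tag{7}$$
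for all zeros $w'$ with $\ell(w')=\ell$ and $|w-w'|\le1$.

**Lemma 3.3.**

(i) *A pair as in part 1 of the Theorem has a chart with $k=1$ with two properties. Zeros with $x\to x_0$ and $t\to\infty$ satisfy $\operatorname{dist}(\xi(w),\tilde\xi_\ell)\to0$. For $N$ large, every sequence as in 1(b) is eventually captured, with $x\to x_0$.*

(ii) *If all zeros of $v$ are Kuranishi-smooth, then for large $L_0$ and $N$, finitely many charts capture all configurations with $\ell\ge L_0$ and $\operatorname{err}\le e^{-N\ell}$.*

*Proof.* We first recall the usual bounds, for $\operatorname{err}\le e^{-\ell}$. The Weitzenböck formula and the maximum principle bound $|\Psi|$. The topological energy of $X_\ell$ is fixed. Those of $X_0^\pm$ and of all subcylinders are bounded below [KM, §4.5], hence also above. So the curvature is locally bounded in $L^2$, and $\int\|v(u)\|_{L^2}^2d\tau$ is bounded. Modulo the residual gauge groups, elliptic estimates bound $\xi|_{X_0^\pm}$ in $L^2_7$ and $u(\tau)$ in $L^2_6$. For bounded representatives, $|\dot u+v(u)|\le C\operatorname{err}(\xi)$.

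Suppose now that a family converges on $X_0^\pm$ and on the $I_j$, and stays close to $\eta_i$ on each $J_i$, with $t_i\to\infty$. Suppose also that $\operatorname{err}\le e^{-N\ell}$ with $N$ large. Lemma 3.1(iii) supplies $x_i$ and $a_i$ with $|\mathfrak F|\le e^{C\ell}\operatorname{err}$. If the $x_i$ converge, so does $\mathbf e$, and the limit is the base of a chart.

By (6), this chart eventually captures the family. For the second estimate in (7), note that the pieces of $\xi(w)$ are Lipschitz in $w$, by Cauchy's estimates in the proof of Lemma 3.1. Changing $t$ to $t'$ reparametrizes the neck by $O(|t-t'|)$, and $u$ is Lipschitz as a path in $L^2$.

For (i), choose $I_0$ and $I_1$ so long that the tails of $\xi^\pm$ are close to $\eta$. The proof of Lemma 3.1(iii), on a half-line, identifies these tails with $f$ and $g$ for $x=0$. So the pair is the base of a chart. The bound $O(\omega)$ on crossings gives the first property. The a priori bounds upgrade convergence in $\operatorname{dist}$ to the convergence just considered, which gives the second.

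Suppose (ii) fails. Then there is an ultrafilter of configurations along which $\ell\to\infty$, $\operatorname{err}=o(e^{-N\ell})$ for every $N$, and no chart captures. For small $d>0$, the times when $u$ is farther than $d$ from $v^{-1}(0)$ are covered by boundedly many unit intervals. Along the ultrafilter, these intervals and the two ends merge into intervals $I_j$ of constant length, separated by gaps $J_i$ of diverging length.

The set $v^{-1}(0)$ is compact modulo gauge, so finitely many neighborhoods from Lemma 3.1, with their translates, cover it. For $d$ small, the diameter estimate keeps $u$ in one of them throughout each gap. In particular, $u(2\ell)-u(0)$ is bounded in $L^2$.

Consequently the classes in $H^1(X_0^\pm;\mathbb Z)$ that normalize the two pieces differ on $Y$ by one of finitely many classes. After changing them by fixed classes, they agree on $Y$ and define a global gauge transformation. All pieces are now bounded, so they converge along the ultrafilter. The family is captured, a contradiction. ∎

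### 3.4 Continuing Germs to Wide Domains

In this subsection and the next we work in a sufficiently saturated nonstandard extension. Functions, and constants such as $N$ and $\varepsilon$, are standard. For nonstandard numbers, $a=o(b)$ means that $a/b$ is infinitesimal, and $a=O(b)$ that it is finite. By saturation, an internal property that holds on the intersection of a standard filter holds on one of its members.

A *margin* is a positive, continuous, non-increasing function $\vartheta$ on $[0,\infty)$ with $\int_1^\infty\vartheta\,dr/r<\infty$. A *wide domain* is a set
$$\{re^{i\varphi}:r>R,\ |\varphi|<\pi/2-\vartheta(r)\}.$$
A nonstandard $\lambda=re^{i\varphi}$ is *deep* if it lies in every wide domain. Then $\vartheta(r)=o(\cos\varphi)$ for every margin.

A Hardy field is a differential field of real germs at $+\infty$. Call a Hardy field $K\supset\mathbb R(\lambda)$ *wide* if each element extends holomorphically to a wide domain and, at deep points, is infinitely close on the Riemann sphere to its real limit.

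**Lemma 3.4.** (a) *A bounded holomorphic function on a wide domain vanishes if it is $O(e^{-b\lambda})$ on the real axis for every $b$.*

*Let $K$ be wide, $f\in K$, and $\lambda=re^{i\varphi}$ deep. The hypotheses below refer to the real axis.*

(b) *If $f$ is bounded, then $\operatorname{Im}f(\lambda)=o(\cos\varphi)$.*

(c) *If $f\to+\infty$ and $f=O(\lambda)$, then $\chi=\cos\arg f(\lambda)$ is positive, $\cos\varphi=O(\chi)$, and $|f(\lambda)|^{-1/2}=o(\chi)$.*

(d) *If $\log|f|=o(\lambda)$, then $\log|f(\lambda)|=o(\operatorname{Re}\lambda)$.*

(e) *The real closure of $K$ is wide. If $f\ge c\lambda$ with $c>0$, then $K\circ f^{-1}$ is wide.*

(f) *Suppose that every non-zero element of $K$ is as in (d). Consider the real germs that are holomorphic on a wide domain and, for each $N$, are within $e^{-N\operatorname{Re}\lambda}$ of a finite sum $\sum f_\mu e^{-\mu\lambda}$, $f_\mu\in K$, at deep points. They form a wide field $\hat K$.*

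*Proof.* (a) Put $G(\lambda)=R+2\int_0^\infty\vartheta(s)\lambda(\lambda+s)^{-1}ds$. Then $G=o(|\lambda|)$ and $\operatorname{Re}G\ge R+r\vartheta(r)$. So $\operatorname{Re}G\ge\operatorname{Re}\lambda$ on the boundary. If $f$ is the given function, $fe^{b(\lambda-G)}$ is bounded on the boundary and on the real axis. By Phragmén–Lindelöf it is bounded in each half of the domain, and then it is bounded by $\sup|f|$. Let $b\to\infty$ at large real $\lambda$.

For the other parts, let $h\in K$ be non-zero and tend to $0$. If $\lambda h'/h$ has a non-zero limit, then $\lambda h^n\to0$ for some $n$, so $|h(\lambda)|\le r^{-1/n}$. Otherwise, integration along the circular arc gives $h(\lambda)=(1+o(1))h(r)$. Since $h$ is eventually monotone, there is in either case a margin such that
$$\begin{aligned}|h(\lambda)|&\le\vartheta(r)&&\text{if }\textstyle\int^\infty|h|\,ds/s<\infty,\\ \operatorname{Re}h(\lambda)&\le\vartheta(r)&&\text{if }\textstyle\int^rh\,ds/s\text{ is bounded above.}\end{aligned}\tag{8}$$

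(b) Applying (8) to $h=\lambda f'$ gives $|f(\lambda)-f(r)|\le2\vartheta(r)$.

(c) The limit of $\lambda f'/f$ lies in $[0,1]$. If it is less than $1$, integration along the arc keeps $|\arg f|$ away from $\pi/2$. If it is $1$, apply (8) to $\lambda f'/f-1$. This gives $|\arg f|\le|\varphi|+2\vartheta(r)$, while $|f|\ge r^{1/2}$.

(d) The germ $g=f'/f$ tends to $0$. The proof of (b), applied to $g$, gives
$$\log|f(\lambda)|=g(r)\operatorname{Re}\lambda+\bigl(\log|f(r)|-rg(r)\bigr)+O(r\vartheta(r)).$$
The bracket has derivative $-rg'(r)$, so it is $O(\int_0^r\vartheta)$. Finally, $r^{-1}\int_0^r\vartheta$ is again a margin.

(e) An algebraic germ continues over a wide domain on which its minimal polynomial is holomorphic with non-zero discriminant. Divide that polynomial by its largest coefficient. At deep points, the germ is infinitely close to $\infty$ or to a root of the limit polynomial. By continuity, it stays near the same one along the circular arc.

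To invert $f$, lift the arc $\rho e^{i\psi}$ by solving $d\log\lambda/d\psi=i/k$, where $k=\lambda f'/f$. If $\lim k>1$, the lift stays in a proper subsector of the half-plane. If $\lim k=1$, then $|\lambda|\ge\rho^{1/2}$, and (8) for $1/k-1$ gives $|\arg\lambda|\le|\psi|+2\vartheta(\rho^{1/2})$. Substituting $\rho^{1/2}$ preserves margins, so deep points lift to deep points.

(f) By (a), a non-zero germ has a leading term. This gives its limit and, through a geometric series, its inverse. Unit discs about deep points consist of deep points, so Cauchy's estimate lets us differentiate the expansions. ∎

### 3.5 Solving the Finite-Dimensional Equations

For the induction we enlarge the class of Dulac functions. Let $w=(x,t,s)$, where $t\in\mathbb R^k$ and $s$ is a tuple of free real variables. Boxes leave $s$ unrestricted. Let $S(w)$ be a real $m\times m$ matrix with real eigenvalues, polynomial in $(t,s)$ and analytic in $x$. The associated *algebra of type $(k,m)$* is generated by

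- the coordinates and the Dulac functions of $(x,t)$;
- the functions $e^{\mu t_i}$, and the entries of $e^{\mu S}$ with all their derivatives, for $\mu\in\mathbb R$.

Its *times* are the $t_i$ and the eigenvalues of $S$.

A *point* is a possibly nonstandard point $p$ of a standard box. In such an algebra $\mathcal A$, choose as many functions $f=(f_1,\dots,f_r)$ as possible that vanish at $p$ and have a Jacobian minor $J(p)\ne0$. Put $V(p)=\{f=0,\ J\ne0\}$ and $\dim p=\dim V(p)$. Cramer's rule gives vector fields $X_i$, with coefficients in $\mathcal A$, that span the tangent spaces of $V(p)$. Each $X_ig$ is a Jacobian minor of $(f,g)$. So, by maximality, $g(p)=0$ implies $X_ig(p)=0$.

**Proposition 3.5.** *The following hold for every such algebra and every point $p$.*

(A) *The point $p$ lies in a standard set on which all $g\in\mathcal A$ with $g(p)=0$ vanish.*

(B) *If $\dim p=0$, then $p$ is standard.*

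(C) *Let $\dim p=1$. Let $\lambda$ be a quotient of elements of $\mathcal A$ which is positive and infinite at $p$, with all times $O(\lambda)$ there. Then $p$ lies on a standard analytic arc in $V(p)$, parametrized by $\lambda$, along which $\mathcal A$ restricts into a wide field. Each non-zero $g(p)$ satisfies $|g(p)|\ge(\lambda+e^\theta)^{-N}$ for some $N$, where $\theta$ is the largest absolute value of a time.*

By analyticity, (A) implies:

(A′) *Every $g$ with $g(p)=0$ vanishes on $V(p)$ near $p$.*

The proof uses two conditional lemmas.

**Lemma 3.6.** *Assume (A′) at all points. Consider a subset of a box defined by finitely many conditions $g=0$, $g\ge0$, $g\ne0$, and at most one inequality $\phi\le c$ with $c$ nonstandard. Let $C$ be a non-empty, internal, open and closed part of it, on which $h$ has compact sublevel sets. Here $\phi$ and $h$ are quotients of elements of $\mathcal A$ defined on $C$. Then $h$ attains its minimum on $C$ at a point of dimension at most $1$. The dimension is $0$ if the nonstandard inequality is absent.*

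*Proof.* Let $p$ be the lexicographically least minimizer. By (A′), near $p$ the function $\phi$ is either constant or a submersion on $V(p)$. So its level set $W\subset V(p)$ through $p$ is a manifold of codimension at most $1$. It lies in $C$ near $p$, again by (A′).

The derivatives of $h$ along $W$ vanish at $p$, hence near $p$ by (A′). So $h$ is constant on $W$. The same argument applies to each coordinate in turn, and $W$ is a point. ∎

In particular, **(A′) and (B) at all points imply (A)**. To see this, minimize $|w|^2+J^{-2}$ on the component of $p$ in the intersection of $V(p)$ with a box. That component contains a standard point, so it is standard. Analytic continuation now gives (A).

For positive infinite $\Lambda$, let $\mathcal O$ be the ring of numbers bounded by $e^{\varepsilon\Lambda}$ for every $\varepsilon>0$. Its maximal ideal $\mathfrak m$ consists of those bounded by $e^{-\varepsilon\Lambda}$ for some $\varepsilon>0$.

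**Lemma 3.7.** *Let $\mathcal A$ be a directed union of algebras satisfying Proposition 3.5. Suppose that $\log(1+|p|)$ and all times are $o(\Lambda)$ at $p$. Then there are $V=\{f=0,\ J\ne0\}$ and $\bar p\in V$, with $J(\bar p)\notin\mathfrak m$, such that:*

- *$p=\bar p+(0,z)$ with $z\in\mathfrak m^r$, where the last $r$ coordinates are those of the minor $J$;*
- *every $g\in\mathcal A$ with $g(p)\in\mathfrak m$ vanishes on $V$ near $\bar p$.*

*Proof.* Elements of $\mathcal A$ take values in $\mathcal O$ at all points congruent to $p$ modulo $\mathfrak m$. Choose $r$ maximal with $f(p)\in\mathfrak m^r$ and $J(p)\notin\mathfrak m$. Newton's method gives $\bar p$. If $g(p)\in\mathfrak m$, maximality gives $X^\alpha g(\bar p)\in\mathfrak m$ for every word $\alpha$.

Fix a box containing $\bar p$. There is an $n$ such that, at points of $V$ in this box, the vanishing of $h=\sum_{|\alpha|\le n}(X^\alpha g)^2$ forces $g$ to vanish on $V$ nearby. Otherwise, a counterexample for infinite $n$ would contradict (A). So the zero set of $h$ is open and closed there.

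Suppose $h(\bar p)\ne0$, and put
$$\phi=J^{-2}+|w|^2+\sum e^{t_i}+|e^S|^2+|e^{-S}|^2.$$
Then $\phi(\bar p)\in\mathcal O$. Use Lemma 3.6 to minimize $h$, at a point $p'$, on the compact part of $V$ in the box where $h\neq0$ and $\phi\le\phi(\bar p)$. If $\phi(p')$ is finite, then $p'$ lies in a standard compact set where $h>0$, so $h(p')$ is not infinitesimal. Otherwise (B) and (C), with $\lambda=\phi$, give $h(p')\ge\phi(p')^{-N}$. Both conclusions contradict $h(p')\le h(\bar p)\in\mathfrak m$. ∎

*Proof of Proposition 3.5.* We use lexicographic induction on $(k,m)$.

**Step 1: Reductions.** It suffices to treat algebras with $S=\operatorname{diag}(s)$, so that every free variable is a time.

Indeed, given a general algebra and a point $p$, adjoin the distinct eigenvalues $s_i$ of $S(p)$ as coordinates. Turn each old free variable into an $x$-variable, taking its reciprocal if it is infinite. This gives a point $\hat p$ for an algebra of the special form. Let $Z$ be the standard set where the new reciprocals are non-zero and the $s_i$ are the distinct eigenvalues of $S$, with the same multiplicities.

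On $Z$, residues of $e^{\mu z}\partial^\alpha(z-S)^{-1}$ express every old function as a quotient of new ones, with denominator nowhere zero. So (A) descends from $\hat p$ to $p$. By (A′), near $\hat p$ the manifold $V(\hat p)$ lies in $Z$ and maps into $V(p)$. This map is an immersion, because each $s_i$ is a simple root of a derivative of the characteristic polynomial. Hence $\dim\hat p\le\dim p$, and (B) and (C) descend too.

For the special algebras it is enough to prove (A′), (B) and (C) at all points. A finite time can be declared an $x$-variable, which lowers the type. If there are no times, the assertions are the classical facts that analytic germs form a Noetherian ring, that isolated zeros do not accumulate, and that semianalytic curves have Puiseux parametrizations. So assume that there are times $\theta_j$, all infinite at $p$. Let $x_0$ be the standard part of $x(p)$.

**Step 2: Separating the top scale.** Choose $\theta>0$ among the $\pm\theta_j$ so that all times are $O(\theta)$ at $p$. Take $\theta$ to be one of the $t_i$ if possible (*Case I*); otherwise we are in *Case II*. Let $c_j$ be the standard part of $\theta_j/\theta$ at $p$. The algebra $\mathcal S$ of *slow* germs is generated by

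- the coordinates and the functions $e^{\mu(\theta_j-c_j\theta)}$;
- the Dulac functions of $x$ near $x_0$ and of those $t_i$ with $c_i=0$;
- the scalar exponential polynomials of exponent $0$ in each remaining $t_i$.

It is a directed union of algebras of lower type: $k$ drops in Case I, and $m$ drops in Case II. Their times are $o(\theta)$ at $p$. Apply Lemma 3.7 with $\Lambda=\theta(p)$ to obtain $V$, $J$, $\bar p$ and $z$.

In Case I put $M=V$ and $\tau=\theta|_V$. In Case II put $M=V\times\mathbb R$, with second coordinate $\tau$, and embed $V$ as the graph $\tau=\theta$. Set $q=e^{-\tau}$.

Let $\Delta\in\mathcal S$ be any multiple of $J$ with $\Delta(\bar p)\ne0$. A nonstandard point $y$ of the complexification of $M$ is *$\Delta$-good* if:

- **(G1)** $\operatorname{Re}\tau$ is positive and infinite, $x-x_0$ is infinitesimal, and each $(x,t_i)$ lies in every $\Omega_\varepsilon(x_0)$;
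- **(G2)** $\log(1+|y|)$, $\log|\Delta|$ and all $\operatorname{Re}(\theta_j-c_j\theta)$ are $o(\operatorname{Re}\tau)$;
- **(G3)** every slow $g$ with $g(\bar p)=0$ vanishes on the complexification of $M$ near $y$.

The point $\bar p$ is good for every $\Delta$. By admissibility, slow functions are bounded by $e^{o(\operatorname{Re}\tau)}$ wherever (G1) and (G2) hold. These two conditions survive displacements of size $|q|^\varepsilon$. Near a good point, the complexification of $M$ is therefore a graph over a polydisc of radius $|q|$, and this graph consists of good points.

**Step 3: Good arcs.** *A real $\Delta$-good point $y$ of dimension at most $1$ for $\mathcal S[\tau]$ lies on a standard arc $\gamma(\tau)$ in $M$, which is $\Delta$-good at all deep $\tau$.*

Apply (C), with $\lambda=\tau$, to the algebras in the union. The resulting arcs agree, since they parametrize the same curve through $y$ by $\tau$. Limits in a Hardy field can be read off at $y$. Parts (b) and (c) of Lemma 3.4 now give (G1), part (d) gives (G2), and analytic continuation gives (G3). In Case I the argument also allows an extra free time which is $o(\tau)$ at $y$.

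**Step 4: Flat functions vanish.** *Suppose $G(y,\zeta)$ is holomorphic and bounded by every $|q|^N$ for $\Delta$-good $y$ and $|\zeta|<1$. Then $G$ vanishes for $y$ near $\bar p$.*

In Case I, adjoin a free time $s_0$ with the equation $e^{s_0}=\Delta^2$; the type is still lower. In Case II, put $s_0=\Delta^{-2}+|w|^2$, and first move $\bar p$ through good points by increasing $\tau$ until $s_0=o(\tau)$. In both cases the function
$$\phi=|x-x_0|^2+\sum t_i^{-1}+\tau^{-2}\Bigl(1+s_0^2+\sum(\theta_j-c_j\theta)^2\Bigr)$$
is infinitesimal at $\bar p$.

Let $C$ be the component of $\bar p$ in the real part of $M$ where $\tau>0$, $\Delta\ne0$ and $\phi\le\phi(\bar p)$. Its points satisfy (G1) and (G2), and (G3) follows by continuation. Minimizing $\tau$ by Lemma 3.6 gives a point $y\in C$ to which Step 3 applies.

By Cauchy's estimates, each derivative of $G$ along $M$ is bounded by every $|q|^N$ at $\gamma(\tau)$, for $\tau$ deep. By Lemma 3.4(a), it vanishes along $\gamma$. So $G$ vanishes near a tail of $\gamma$, hence near $y$, and hence along $C$. In Case II, continue back along the segment in $\tau$.

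**Step 5: Division.** Let $R_j$ be the ring of standard functions $G(y,\zeta)$, $\zeta\in\mathbb C^j$, that are real on real points and have the following property for some $\Delta$ and $\varepsilon>0$. On the set where $y$ is $\Delta$-good and $|\zeta|\le|q|^{-\varepsilon}$, the function $G$ is holomorphic and, for every $N$, lies within $|q|^N$ of a finite sum
$$\sum c_{\mu\alpha}\,q^\mu\zeta^\alpha,\qquad c_{\mu\alpha}\in\mathcal S[1/\Delta].$$
By (G3), coefficients vanishing at $\bar p$ can be dropped.

Call $G$ *null* if it is bounded by every $|q|^N$ for finite $\zeta$. Null functions form an ideal, and Step 4 applies to them. If $G$ is not null, some approximation has a least exponent $\mu<N$. After decreasing $\varepsilon$,
$$G=q^\mu\bigl(P(\zeta)+E\bigr),\qquad|E|\le|q|^\delta,$$
where $\delta>0$ and $P$ is a non-zero polynomial over $\mathcal S[1/\Delta]$.

Substitute $\zeta_i\mapsto\zeta_i+\zeta_j^{d_i}$ for $i<j$, with suitable $d_i$, and divide by the leading coefficient, enlarging $\Delta$. Then $P$ is monic in $\zeta_j$, say of degree $d$. Work on the polydisc with $|\zeta_j|\le|q|^{-\varepsilon}$ and the other radii $|q|^{-\varepsilon'}$, where $\varepsilon'\ll\varepsilon$. The roots of $P$ are $o(|q|^{-\varepsilon})$. By Cauchy's formula, division by $P$ is uniformly bounded in the supremum norm, and it preserves finite sums. A geometric series in $E$ gives
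$$R_j=GR_j+\sum_{i<d}R_{j-1}\zeta_j^i.\tag{9}$$

Dividing $\zeta_j^d$ has quotient $1+O(|q|^\delta)$, so $G$ is a unit times a monic polynomial over $R_{j-1}$. For $j=0$, the geometric series inverts $G$. Thus, modulo null functions, $R_0$ is a field, and (9) shows by induction that $R_j$ is Noetherian.

Choose $a>0$ with $z=o(q(\bar p)^a)$. Use $(y,\zeta)\mapsto y+(0,q^a\zeta)$, $y\in V$, as coordinates near $p$. *Every $g\in\mathcal A$ then comes from an element of $R_r$.*

To see this, expand each $\Theta$ by Taylor's formula in those $D_i$ with $c_i>0$, which are bounded by positive powers of $|q|$. Replace these $D_i$ by their exponential polynomials. Since $e^{\mu\theta_j}$ is $e^{\mu c_j\theta}$ times a slow function, $g$ is approximated to any order by finite sums $\sum g_\mu e^{-\mu\theta}$ with $g_\mu$ slow. In Case II, $g$ equals such a sum, and we replace $e^{-\theta(y)}$ by $q$. Finally, apply Taylor's formula in $q^a\zeta$, with $\varepsilon=a/2$.

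**Step 6: Proof of (A′).** Let $g(p)=0$, so that all derivatives $X^\alpha g$ along $V(p)$ vanish at $p$. Modulo null functions, finitely many of them generate the ideal that they span in $R_r$. Near $p$, the vector $\mathbf g=(X^\alpha g)_{|\alpha|\le n}$ therefore satisfies linear equations $X_i\mathbf g=B_i\mathbf g$ with analytic $B_i$, for some $n$. So it vanishes on $V(p)$ near $p$.

**Step 7: Proof of (B) and (C).** For an infinitesimal real $j$-tuple $\zeta$, let $\mathfrak p_j\subset R_j$ be the ideal of functions vanishing at $(\bar p,\zeta)$. We claim that $\mathfrak p_j$ vanishes on a manifold germ $W_j\subset V\times\mathbb R^j$ through this point, with $\dim W_j\ge\dim V$. Equality holds only if $\zeta$ is algebraic over the field $R_0(\bar p)$.

If $\mathfrak p_j$ consists of null functions, take $W_j=V\times\mathbb R^j$. Otherwise, after a substitution, $\mathfrak p_j$ contains a monic polynomial in $\zeta_j$. By (9), it is then generated by polynomials. Choose $P\in\mathfrak p_j\cap R_{j-1}[\zeta_j]$ of least degree with leading coefficient outside $\mathfrak p_{j-1}$. Then $\partial P/\partial\zeta_j\notin\mathfrak p_j$, so $P=0$ defines a graph $W_j$ over $W_{j-1}$. Pseudo-division of any polynomial in $\mathfrak p_j$ by $P$ leaves a remainder with coefficients in $\mathfrak p_{j-1}$. This proves the claim by induction.

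Now $W_r\subset V(p)$ near $p$. Also $\dim V\ge1$, by (B) for $\mathcal S$. Hence $\dim p\ge1$, which proves (B).

Suppose $\dim p=1$. Then $\dim V=1$, and each $\zeta_i(p)$ is a root of a non-null polynomial $P_i\in R_0[\zeta_i]$. Step 3 gives an arc $\gamma$ through $\bar p$, good for every $\Delta$. The slow functions along $\gamma$ generate a field $K$ as in Lemma 3.4(f), and $R_0$ restricts into $\hat K$. Let $K'$ be the real closure of $\hat K$.

Evaluation at $\tau(\bar p)$ embeds $K'$ in the nonstandard reals. So there are germs $\zeta_i(\tau)\in K'$, tending to $0$, that are roots of the $P_i$ and take the values $\zeta_i(p)$. The arc $\gamma(\tau)+(0,e^{-a\tau}\zeta(\tau))$ passes through $p$. Successive division by the $P_i$ shows that $R_r$, and hence $\mathcal A$, restricts into $K'$ along this arc. In particular, the arc lies in $V(p)$.

The field $K'$ is wide, and each of its elements is $O(e^{N\tau})$ for some $N$. This gives the lower bound in (C). Finally, $\lambda\ge c\tau$ along the arc, so Lemma 3.4(e) allows us to reparametrize by $\lambda$. ∎

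**Corollary 3.8.**

(i) *The restrictions of Dulac functions to boxes are definable in one o-minimal structure.*

(ii) *For each chart there is an $n$ with the following property. If $\ell(w)\ge n$ and $|F(w)|\le e^{-n\ell(w)}$, then $F$ has a zero $w'$ with $\ell(w')=\ell(w)$ and $|w-w'|\le|F(w)|^{1/n}$.*

*Proof.* (i) Parametrize boxes by Euclidean spaces, using affine images of $s/(1+s^2)$ and $s^2$. Apply Lion's criterion to the family generated by the pulled-back Dulac functions. Given a square system, clear denominators and introduce every argument $x,t$ as a new variable, with its defining equation. Non-degenerate solutions become points of dimension $0$ for an algebra as above. By (B) they are all standard, so there are finitely many.

(ii) Otherwise there is a counterexample $p$ for an infinite $n$. Apply Lemma 3.7 with $\Lambda=-\log|F(p)|$. Then $F$ vanishes on $V$ near $\bar p$.

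If all $X_i\ell(\bar p)$ were in $\mathfrak m$, then $\ell$ would be constant on the component of $\bar p$ in $V$ within a box. That component is standard, as shown after Lemma 3.6, whereas $\ell(\bar p)$ is infinite. So some $X_i\ell(\bar p)\notin\mathfrak m$. Newton's method moves $\bar p$ along $V$, by a distance in $\mathfrak m$, to a point where $\ell=\ell(p)$. This is a zero of $F$ within $|F(p)|^\varepsilon$ of $p$ for a standard $\varepsilon>0$, a contradiction. ∎

### 3.6 Gluing Monopoles

We can now prove the Theorem.

*Part 1.* Clearly (a) implies (b). Assume (b), with $N$ large for the chart of Lemma 3.3(i). By (7) and Corollary 3.8(ii), $F$ has zeros $(x_n,t_n)$ with $x_n\to x_0$ and $t_n\to\infty$. The definable function
$$t\longmapsto\min\{|x-x_0|:F(x,t)=0\}$$
has unbounded domain, so it is defined on a ray. It is eventually monotone, so it tends to $0$. A definable choice of minimizer is eventually continuous, and gives the family in (a).

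*Part 2.* Capture $\xi$ in one of the finitely many charts of Lemma 3.3(ii). By (7) and Corollary 3.8(ii), there is a monopole on $X_\ell$ within distance
$$e^{C\ell}\bigl(\operatorname{err}(\xi)+(e^{C\ell}\operatorname{err}(\xi))^{1/n}\bigr).$$
This is at most $\operatorname{err}(\xi)^{1/N}$ when $\operatorname{err}(\xi)\le e^{-N\ell}$ and $N$ is large.

*Part 3.* Let $Z$ be the disjoint union of the zero sets of these charts, restricted to $\ell\ge L_0$. It is definable, and $\ell$ is proper on it. The map $w\mapsto[\xi(w)]$ onto the parametrized moduli space $\bigsqcup_{\ell\ge L_0}\mathcal M(X_\ell)$ is therefore a proper quotient map.

Two monopoles on $X_\ell$ are gauge equivalent if their restrictions to both $X_0^\pm$ are. Indeed, unique continuation [KM, §7] extends the equivalence from $X_0^+$ across the neck. At the far end it can differ from the equivalence on $X_0^-$ only by a constant, and only if the spinor vanishes on a slice, hence identically. In that case the constant acts trivially.

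The restrictions of $\xi(w)$ to $X_0^\pm$ range over relatively compact sets. So only finitely many classes $g\in H^1(X_0^\pm;\mathbb Z)$ can relate two of them. For each such $g$,
$$\|\xi(w)-e^{i\varphi}g\cdot\xi(w')\|^2_{L^2(X_0^\pm)}$$
is the restriction of a Dulac function of $(w,w',\varphi)$. The equivalence relation on $Z$ is thus definable and proper. The reducible locus is definable in the same way.

Hence the parametrized moduli space is homeomorphic to a definable set, on which $\ell$ is continuous, definable and proper. After increasing $L_0$, it is definably trivial over $[L_0,\infty)$, compatibly with the reducibles. Triangulating the fiber gives $P$ and $\gamma_\ell$.

For fixed $p\in P$, lift $\ell\mapsto\gamma_\ell(p)$ definably to $Z$. The lift eventually stays in one chart. There $x$ converges, and each $t_i$ has a finite or infinite limit. So the restrictions to $X_0^\pm$ converge. This completes the proof. ∎

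**Remark.** Without Safari's assumptions, a pair need not glue. Let $Y$ be the round sphere in $K3\#(S^2\times S^2)$, with the spin structure, and take $\varpi=0$. The only monopole on $Y$ is a non-degenerate reducible. The formal dimension on $X_\ell$ is $-1$ and $b^+>0$. So for generic $h_0$ supported in the $K3$ piece, $\mathcal M(X_\ell)$ is empty for every integer $\ell$.

Nevertheless, the punctured $K3$ carries a finite-energy monopole, because its Seiberg–Witten invariant is non-zero, and the other piece carries the flat reducible. Their splices satisfy $\operatorname{err}(\tilde\xi_\ell)=O(e^{-c\ell})$ for some $c>0$. Hence the threshold $e^{-N\ell}$ in parts 1 and 2 cannot be replaced by any subexponential function.
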